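# Linear regression without a variance: the minimax risk of each design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax error of linear regression with infinite-variance noise under a polynomial tail bound. The result holds for each fixed design of small leverage, each quadratic loss and each confidence level. The answer is a weighted sum of Kolmogorov widths, and it is attained by convex programming. For prediction loss under a $(1+\delta)$-th moment, $0<\delta\le1$, a tuning-free estimator improves the fixed-design rate $\sqrt d\,((t+\log d)/n)^{\delta/(1+\delta)}$ of adaptive Huber regression to the optimal $((d+t)/n)^{\delta/(1+\delta)}$, with a factor $d$ fewer samples.

## 1. Setting and previous results

We observe $y=X\beta+\varepsilon$, where $X\in\mathbb R^{n\times d}$ has rank $d$ and rows $x_i^\top$. The errors are independent and centred, but need not be identically distributed. Throughout,
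$$p=1+\delta\in(1,2],\qquad q=\frac p{p-1},\qquad \gamma=1-\frac2q=\frac2p-1,\qquad t\ge1 .$$
The failure probability is $e^{-t}$, and $\|\cdot\|$ is the Euclidean or operator norm. An estimator is *efficient* if it is computed by polynomially many explicit convex programs of polynomial size.

**Fixed design.** Sun, Zhou and Fan [1, Theorem 1] assume bounded entries, a well-conditioned matrix $X^\top X/n$, and $n^{-1}\sum_i\mathbb E|\varepsilon_i|^p\le\sigma^p$. They show that Huber regression, tuned using $p$ and $\sigma$, satisfies
$$\|\hat\beta-\beta\|\lesssim\sigma\sqrt d\,\Big(\frac{t+\log d}n\Big)^{1/q}\quad\text{if }n\gtrsim d^2(t+\log d).\tag{1}$$
Their lower bound is of order at most $\sigma(t/n)^{1/q}$, because its dimension factors cancel, as noted in [2]. Design-dependent upper bounds for scalar functionals appear in [3].

**Random design.** The rate $\sigma((d+t)/n)^{1/q}$ in prediction norm is proved in the supplement of [1] for sub-Gaussian covariates. The strongest result I know is due to Tajdini, Lee, Scarlett and Jamieson [2]. They obtain this rate, without knowing $p$ or $\sigma$, for covariates with a finite fourth-moment constant $K_4$. Their estimator for that class is inefficient and needs at least $n\gtrsim K_4^3(d+t)(t+\log d)$. Their efficient versions inherit the assumptions of a finite-variance subroutine. Their lower bound uses one specially constructed design.

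For finite variance see [4, 5], and for mean estimation without a variance see [6, 7]. To my knowledge, when $p<2$ no earlier result identifies the minimax risk of a general given design or a general quadratic loss.

## 2. Results

We use two noise classes:

- $\mathcal M_p$: $\ \mathbb E|\varepsilon_i|^p\le\sigma^p$ for all $i$.
- $\mathcal W_p$, for $p<2$: $\ \mathbb P(|\varepsilon_i|>x)\le(\sigma/x)^p$ for all $i$ and $x>0$. We set $\mathcal W_2=\mathcal M_2$.

Thus $\mathcal M_p\subset\mathcal W_p$. For $p<2$, the larger class also contains Student $t_p$ and $p$-stable noise.

Let $T$ be any matrix with $d$ columns. The minimax error $R(\mathcal P)$ is the infimum of those $r$ for which some estimator satisfies $\mathbb P(\|\hat\theta-T\beta\|>r)\le e^{-t}$ for all $\beta$ and all noise laws in $\mathcal P$. Define the Kolmogorov widths and the $\ell_q$-leverage by
$$a_k=\min_{\dim F<k}\ \max_{\|Xb\|_q\le1}\operatorname{dist}(Tb,F),\qquad h_q=\max_i\max_{b\ne0}\frac{|x_i^\top b|^q}{\|Xb\|_q^q},$$
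where $F$ ranges over linear subspaces. The number $h_2$ is the usual maximal leverage. Put
$$\Psi=t^{1/q}a_1+\Big(\sum_{k=1}^dk^{2/q-1}a_k^2\Big)^{1/2},\qquad\Phi=\max_k\,(k+t)^{1/q}a_k .$$

**Theorem 1.** There are $c,C>0$, depending only on $p$, such that:

1. For every $X$, $T$ and $t\ge1$, we have $R(\mathcal W_p)\ge c\sigma\Psi$ and $R(\mathcal M_p)\ge c\sigma\Phi$.
2. Suppose that
$$h_q\,(t+\log d)\le c.\tag{L}$$
Then an efficient estimator, which does not use $\sigma$, satisfies $\|\hat\theta-T\beta\|\le C\sigma\Psi$ with probability at least $1-e^{-t}$, for all $\beta$ and all noise laws in $\mathcal W_p$.

Under (L), therefore,
$$\boxed{R(\mathcal W_p)\asymp\sigma\Psi}\qquad\text{and}\qquad\sigma\Phi\lesssim R(\mathcal M_p)\lesssim\sigma\Psi\lesssim\sigma\Phi\sqrt{1+\log_+(d/t)}.\tag2$$
The last inequality follows by splitting the sum at $k=t$.

For $p=2$ we get the Gaussian rate $\Psi=\sqrt{t\|V\|}+\sqrt{\operatorname{tr}V}$, where $V=T(X^\top X)^{-1}T^\top$. For $p<2$ the behaviour is different. Suppose $\|Xb\|_q\asymp n^{1/q}\|b\|$ and $T$ has singular values $k^{-\alpha}$. Then $\Psi$ is dimension-free exactly when $\alpha>1/q$, whereas the Gaussian threshold is $1/2$.

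Neither bound on $R(\mathcal M_p)$ in (2) can be improved in general.

**Proposition 2.** Let $p<2$ and $t=1$. For every $d$ there are two pairs $(X,T)$ satisfying (L), both with $\Psi\asymp\Phi\sqrt{\log(ed)}$. For the first, $R(\mathcal M_p)\asymp\sigma\Psi$. For the second, $R(\mathcal M_p)\asymp\sigma\Phi$.

For prediction loss, ordinary leverage suffices and $p$ need not be known.

**Theorem 3.** Let $h=h_2$. There are absolute constants $c,C>0$ and efficient estimators, using only $(X,y,t)$, for which the following bounds hold with probability at least $1-e^{-t}$, for every $p\in(1,2]$ and $\sigma>0$.

(a) If $h(t+\log d)\le c$ and the noise is in $\mathcal M_p$, then
$$n^{-1/2}\|X(\hat\beta-\beta)\|\le C\sigma\Big(\frac{d+t}n\Big)^{1/q}.$$

(b) If $ht\le c$ and only $n^{-1}\sum_i\mathbb E|\varepsilon_i|^p\le\sigma^p$ is assumed, then
$$n^{-1/2}\|X(\hat\beta-\beta)\|\le C\sigma\sqrt{nh}\,(t/n)^{1/q}.$$

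Moreover, for *every* design with $h\le Ad/n$, the rate in (a) is a minimax lower bound over $\mathcal M_p$, up to a constant depending on $A$ and $p$.

The designs of [1] have $h\lesssim d/n$. Under exactly the hypotheses of (1), part (b) removes the $\log d$ and needs only $n\gtrsim dt$. When the moment bound holds for each observation, part (a) gives the exact minimax rate of each such design once $n\gtrsim d(t+\log d)$.

**Corollary 4.** Let $(x_i,y_i)$ be i.i.d., with $\mathbb E[\varepsilon\mid x]=0$, $\mathbb E[|\varepsilon|^p\mid x]\le\sigma^p$, and $\Sigma=\mathbb Exx^\top$ finite and invertible. Let $K\ge1$ satisfy
$$\mathbb E\min\{(x^\top v)^2,K\}\ge\tfrac12\quad\text{whenever }v^\top\Sigma v=1 .$$
If $n\ge CK(d+t)(t+\log d)$, an efficient estimator using only the data and $t$ satisfies
$$\|\Sigma^{1/2}(\hat\beta-\beta)\|\le C\sigma((d+t)/n)^{1/q}$$
with probability at least $1-3e^{-t}$. Here $C$ is absolute.

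A finite $K$ always exists, by Dini's theorem. The choice $K=K_4:=\sup_{v^\top\Sigma v=1}\mathbb E(x^\top v)^4$ works, because $(z^2-K)_+\le z^4/(4K)$. So the rate of [2] is attained efficiently and without fourth moments.

**Scope.** The lower bounds use errors that are not identically distributed. A condition of the form $h_qt\lesssim1$ cannot be dropped (Section 5.1), but I do not claim that the $\log d$ in (L) is necessary. The sparse results of [1] are not treated.

In the proofs we normalise $\sigma=1$. Constants depend only on $p$ in Sections 3–6, and minimisers are selected measurably.

## 3. Spectral trimming

For noise in $\mathcal W_p$ and $\tau>0$, integrating the tail (or using the variance if $p=2$) gives
$$\mathbb P(|\varepsilon_i|>\tau)\le\tau^{-p},\quad|\mathbb E\varepsilon_i1_{|\varepsilon_i|\le\tau}|\le C\tau^{1-p},\quad\mathbb E\varepsilon_i^21_{|\varepsilon_i|\le\tau}\le C\tau^{2-p}.\tag3$$
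For $\mathcal M_p$ these hold with $C=1$.

The first lemma is a version, for non-identical summands, of the stability property of Diakonikolas, Kane and Pensia [8]. We prove it by the PAC-Bayesian method of Catoni and Giulini [9].

**Lemma 5.** Let $w_i$ be fixed vectors, $m\ge1$, and $\sum_i\mathbb P(|\varepsilon_i|>\tau_i)\le m$. Put $Z_i=w_i\varepsilon_i1_{|\varepsilon_i|\le\tau_i}$ and $\Gamma=\sum_i\mathbb EZ_iZ_i^\top$. Let $\kappa>0$ satisfy $\kappa^2\ge\|\Gamma\|+\operatorname{tr}\Gamma/m$. With probability at least $1-3e^{-m}$ there is $\omega^*\in[0,1]^n$ such that
$$\sum_i(1-\omega_i^*)\le15m,\qquad\Big\|\sum_i\omega^*_i\varepsilon_i^2w_iw_i^\top\Big\|\le12\kappa^2,$$
$$\Big\|\sum_i\omega_i^*\varepsilon_iw_i\Big\|\le15\sqrt m\,\kappa+\Big\|\sum_i\mathbb EZ_i\Big\|.$$

*Proof.* Rescale so that $\kappa^2=m$. Let $\phi(x)=\min(x^2,1)$ and $\psi(x)=\max(-1,\min(x,1))$. Then $e^{\phi(x)}\le1+2x^2$ and $e^{\psi(x)}\le1+x+x^2$. Hence, for each vector $g$, the variables
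$$f_1(g)=\sum_i\phi(g^\top Z_i)-2g^\top\Gamma g,\qquad f_2(g)=\sum_i\big(\psi(g^\top Z_i)-g^\top\mathbb EZ_i\big)-g^\top\Gamma g$$
satisfy $\mathbb Ee^{f_l(g)}\le1$.

Let $\rho_0=N(0,I/m)$. By Fubini and Markov, with probability at least $1-2e^{-m}$ both integrals $\int e^{f_l}d\rho_0$ are at most $e^m$. On this event the Donsker–Varadhan inequality gives
$$\int f_l\,d\rho\le m+\mathrm{KL}(\rho\|\rho_0)\quad\text{for all Gaussian }\rho\text{ and }l=1,2.\tag4$$

For $S\succeq0$ of trace one, put $Q_i(S)=Z_i^\top(S+I/m)Z_i$ and take $\rho=N(0,S+I/m)$. Then $\mathrm{KL}\le m/2$ and $\int g^\top\Gamma g\,d\rho\le m$. A standard normal variable exceeds $1$ in modulus with probability greater than $0.3$. So (4) with $l=1$ gives
$$\min_{\omega\in[0,1]^n}\sum_i\big(1-\omega_i+\omega_iQ_i(S)\big)=\sum_i\min(Q_i(S),1)\le\frac{3.5m}{0.3}\le12m .$$
The sum being minimised is affine in $\omega$ and in $S$. By the minimax theorem, a single $\omega$ makes it at most $12m$ for all $S$. In particular, $\sum(1-\omega_i)\le12m$ and $\|\sum\omega_iZ_iZ_i^\top\|\le12m$.

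For a unit vector $v$, take $\rho=N(v,I/m)$. Again $\mathrm{KL}\le m/2$ and $\int g^\top\Gamma g\,d\rho\le m$, while $\int(g^\top Z_i)^2d\rho=Q_i(vv^\top)$. Since $\omega_ix\le\psi(x)+1-\omega_i+\omega_ix^2$, inequality (4) with $l=2$ yields
$$v^\top\sum_i(\omega_iZ_i-\mathbb EZ_i)\le2.5m+12m .$$

Finally, more than $3m$ indices satisfy $|\varepsilon_i|>\tau_i$ with probability at most $e^{(e-1)m-3m}\le e^{-m}$. Set $\omega_i^*=\omega_i1_{|\varepsilon_i|\le\tau_i}$. ∎

Let $\Omega_m=\{\omega\in[0,1]^n:\sum(1-\omega_i)\le16m\}$. For a matrix $W$ with columns $w_i$ and for $r\in\mathbb R^n$, define
$$G_{W,m}(r)=\sum_i\hat\omega_ir_iw_i,\qquad\hat\omega\in\arg\min_{\omega\in\Omega_m}\Big\|\sum_i\omega_ir_i^2w_iw_i^\top\Big\| .$$
This is a semidefinite program. For $r=\varepsilon+\Delta$ and any $\hat\omega,\omega^*\in[0,1]^n$,
$$\sum_i\hat\omega_ir_iw_i-W\Delta=\sum_i(\hat\omega_i-\omega_i^*)r_iw_i+\sum_i\omega^*_i\varepsilon_iw_i-\sum_i(1-\omega_i^*)\Delta_iw_i,\tag5$$
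$$|\hat\omega_i-\omega_i^*|^2\le(2-\hat\omega_i-\omega_i^*)(\hat\omega_i+\omega_i^*).\tag6$$
If $\hat\omega$ is the minimiser above and $\omega^*\in\Omega_m$, then (6) and Cauchy–Schwarz give
$$\Big\|\sum_i(\hat\omega_i-\omega_i^*)r_iw_i\Big\|\le8\sqrt m\,\Big\|\sum_i\omega_i^*r_i^2w_iw_i^\top\Big\|^{1/2}.\tag7$$

Call $W$ *$\nu$-bounded* if there are $\pi_i>0$ with $\sum\pi_i\le1$ such that $\|Wz\|^2\le\nu^2\sum_i\pi_i^\gamma z_i^2$ for all $z$. This is equivalent to $\sum_i\pi_i^{-\gamma}w_iw_i^\top\preceq\nu^2I$. By Hölder's inequality it implies $\|Wz\|\le\nu\|z\|_q$.

**Lemma 6.** Let $W$ be $\nu$-bounded, let $m\ge\max(1,\operatorname{rank}W)$, and let the noise be in $\mathcal W_p$. With probability at least $1-3e^{-m}$, simultaneously for all $\Delta\in\mathbb R^n$,
$$\|G_{W,m}(\varepsilon+\Delta)-W\Delta\|\le C\nu m^{1/q}(1+\|\Delta\|_\infty).$$

*Proof.* Take $\nu=1$. Let $A=\{i:\pi_i\le1/m\}$, so that $|A^c|\le m$. Apply Lemma 5 to the indices in $A$ with $\tau_i=(m\pi_i)^{-1/p}$.

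By (3), the expected number of exceedances is at most $m$, and
$$\Gamma\preceq C\sum_i(m\pi_i)^{-\gamma}w_iw_i^\top\preceq Cm^{-\gamma}I .$$
Since $\operatorname{rank}\Gamma\le m$, we may take $\kappa^2=Cm^{-\gamma}$, which gives $\sqrt m\,\kappa\le Cm^{1/q}$. Also $\sum\mathbb EZ_i=Wb$ with $|b_i|\le C(m\pi_i)^{1/q}$, so $\|Wb\|\le\|b\|_q\le Cm^{1/q}$.

Extend $\omega^*$ by zero outside $A$. Then $\omega^*\in\Omega_m$. Since $\sum_{i\in A}w_iw_i^\top\preceq m^{-\gamma}I$,
$$\Big\|\sum_i\omega_i^*(\varepsilon_i+\Delta_i)^2w_iw_i^\top\Big\|\le Cm^{-\gamma}(1+\|\Delta\|_\infty)^2 .$$
Now (7) bounds the first term of (5), and Lemma 5 bounds the second. The third has norm at most $(16m)^{1/q}\|\Delta\|_\infty$. ∎

Because the bound is uniform in $\Delta$, we can reuse the data without splitting the design.

## 4. The upper bound in Theorem 1

The next lemma is a change of density in the spirit of Maurey and Nesterov [10]. For the use of widths and their relaxations in constrained Gaussian estimation, see [11].

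**Lemma 7.** For each $k\ge1$, convex programming yields a subspace $F$ with $\dim F\le2(k-1)$ and a $2\sqrt q\,a_k$-bounded matrix $W$ with $WX=P_{F^\perp}T$. Here $P_{F^\perp}$ is the orthogonal projection.

*Proof.* Minimise $\|(D_{ii})_i\|_{1/\gamma}$ over diagonal $D\succeq0$ and symmetric $P$, subject to
$$0\preceq P\preceq I,\qquad\operatorname{tr}P\le k-1,\qquad T^\top(I-P)T\preceq X^\top DX .$$
For $\gamma=0$ the objective is the maximum norm. We first show that the optimal value $\lambda$ is at most $qa_k^2$.

Let $P$ project onto a subspace attaining $a_k$. For $S\succeq0$ and $b\sim N(0,S)$,
$$\operatorname{tr}\big(T^\top(I-P)TS\big)\le a_k^2\,\mathbb E\|Xb\|_q^2\le qa_k^2\,\|(x_i^\top Sx_i)_i\|_{q/2}.$$
The last norm equals the maximum of $\operatorname{tr}(X^\top DXS)$ over diagonal $D\succeq0$ with objective at most $1$. The minimax theorem, applied to such $D$ and to $S$ of trace one, shows that $\lambda\le qa_k^2$.

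Now let $(D,P)$ be optimal. Let $F$ be spanned by the eigenvectors of $P$ with eigenvalue above $1/2$. Then $\dim F\le2(k-1)$ and $P_{F^\perp}\preceq2(I-P)$.

If $\lambda=0$, take $W=0$. Otherwise let $\pi_i=\frac12\big((D_{ii}/\lambda)^{1/\gamma}+1/n\big)$, or $\pi_i=1/n$ if $\gamma=0$. With $\Pi=\operatorname{diag}(\pi_i^\gamma)$ we have $D\preceq2\lambda\Pi$, and hence $\|P_{F^\perp}Tb\|^2\le4\lambda\|\Pi^{1/2}Xb\|^2$ for all $b$. Set
$$W=P_{F^\perp}T(X^\top\Pi X)^{-1}X^\top\Pi .$$
Weighted least squares is an orthogonal projection for the norm $\|\Pi^{1/2}\cdot\|$. Therefore $\|Wz\|^2\le4\lambda z^\top\Pi z$. ∎

**Step 1: a pilot estimate.** Discard zero rows of $X$. Let $\ell_i=\max_{\|Xb\|_q\le1}|x_i^\top b|^q$, which is computable by a convex program, and let $L=\sum_i\ell_i$.

Take an Auerbach basis $b_1,\dots,b_d$ for the norm $\|X\cdot\|_q$. Thus $\|Xb_k\|_q=1$, and every vector of norm at most one has coordinates in $[-1,1]$. It follows that $\ell_i\le d^{q-1}\sum_k|x_i^\top b_k|^q$, so $L\le d^q$.

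Lemma 7, with $T=x_i^\top$ and $k=1$, gives a $2\sqrt q\,\ell_i^{1/q}$-bounded row vector $W^i$ with $W^iX=x_i^\top$. Put $m_i=t+\log(6L/\ell_i)$. Then
$$\sum_i3e^{-m_i}=\tfrac12e^{-t},\qquad m_i\ell_i\le h_q(t+\log6+q\log d)+\sqrt{h_q},$$
where we used $x\log(1/x)\le\sqrt x$. Starting from $\mu=y$, repeatedly update all coordinates at once by
$$\mu_i^{\rm new}=W^i\mu+G_{W^i,m_i}(y-\mu).$$
Apply Lemma 6 with $\Delta=X\beta-\mu$. If $c$ in (L) is small enough, then with probability at least $1-e^{-t}/2$ every update satisfies
$$\|X\beta-\mu^{\rm new}\|_\infty\le\tfrac14\big(1+\|X\beta-\mu\|_\infty\big).$$
Also $\|\varepsilon\|_\infty\le4ne^t$ with probability at least $1-e^{-t}/4$. After $\lceil t+\log(8n)\rceil$ updates we therefore obtain $\tilde\mu$ with $\|X\beta-\tilde\mu\|_\infty\le1$. The number of updates is $O(n)$, by (L) and $h_q\ge1/n$.

**Step 2: a separate trimming level for each scale.** Let $k_0=1$ and $k_j=2^j\lceil t\rceil$ for $j\ge1$. Let $J$ be the first index with $k_J>d$, and let $(F_j,W_j)$ be given by Lemma 7 with $k=k_j$. Then $F_0=\{0\}$. Since $a_{k_J}=0$, the space $F_J$ contains the range of $T$.

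For $0\le j<J$, let $H_j$ be the orthogonal complement of $F_0+\dots+F_j$ in $F_0+\dots+F_{j+1}$. These spaces are mutually orthogonal, and their sum contains the range of $T$. The matrix $V_j=P_{H_j}W_j$ is $Ca_{k_j}$-bounded, has rank at most $2k_{j+1}$, and satisfies $V_jX=P_{H_j}T$. Define
$$\hat\theta=\sum_{j<J}\Big(V_j\tilde\mu+G_{V_j,\,2k_{j+1}}(y-\tilde\mu)\Big).$$

Lemma 6 holds for all $j$ outside an event of probability $\sum_j3e^{-2k_{j+1}}\le e^{-t}/4$. The $j$-th summand lies in $H_j$, so
$$\|\hat\theta-T\beta\|^2\le Ct^{2/q}a_1^2+C\sum_{j\ge1}k_j^{2/q}a_{k_j}^2\le C\Psi^2 .$$
The last step uses $k_j^{2/q}a_{k_j}^2\le2\sum_{k_j/2<k\le k_j}k^{2/q-1}a_k^2$. The failure probabilities add up to at most $e^{-t}$. ∎

## 5. The lower bounds in Theorem 1

Since $R$ is proportional to $\sigma$, it suffices to construct noise with $\sigma\le C$. We use two standard facts about Poisson processes of finite intensity on $\mathbb R$.

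First, if $\xi$ is the sum of the points and $\Lambda$ is the intensity measure, then
$$\mathbb E|\xi-\mathbb E\xi|^r\le2\int|x|^r\,d\Lambda\qquad(1<r\le2).\tag8$$
This follows from the von Bahr–Esseen inequality $\mathbb E|\sum Y_l|^r\le2\sum\mathbb E|Y_l|^r$ for independent centred $Y_l$ [12]. One splits $\xi$ into $N$ i.i.d. pieces and lets $N\to\infty$.

Second, processes with intensity densities $f$ and $f'$ have Hellinger affinity $e^{-H/2}$, where $H=\int(\sqrt f-\sqrt{f'})^2$. Their total variation distance is thus at most $\sqrt H$. For independent families of processes, the values of $H$ add.

### 5.1 The confidence term

This step adapts the two-point argument of [6]. Choose $\beta$ with $\|X\beta\|_q^q=t/4$ and $\|T\beta\|=(t/4)^{1/q}a_1$. With $\mu=X\beta$, let
$$y_i=\mu_i|\mu_i|^{-q}N_i,\qquad N_i\sim\mathrm{Poisson}(|\mu_i|^q)\ \text{independent},\tag9$$
and let $y_i=0$ if $\mu_i=0$. Then $\mathbb Ey_i=\mu_i$, and (8) gives $\mathbb E|\varepsilon_i|^p\le2$.

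Under both $\beta$ and $-\beta$, we have $\mathbb P(y=0)=e^{-t/4}$. Under one of them, the error is therefore at least $\|T\beta\|$ with probability at least $e^{-t/4}/2>e^{-t}$. Hence $R(\mathcal M_p)\ge ct^{1/q}a_1$.

The same argument shows that (L) cannot be dropped. Take $d=1$, $T=1$ and $x_i=1$, so that $h_q=1/n$. For $t\ge4n$, let $y_i=0$ with probability $\pi=e^{-t/(4n)}$, and $y_i=\beta/(1-\pi)$ otherwise. Then $\mathbb E|\varepsilon_i|^p\le2\pi|\beta|^p$, so $R(\mathcal M_p)\ge ce^{t/(4np)}$. In contrast, $\Psi\asymp(t/n)^{1/q}$.

### 5.2 The width term

We use Assouad's lemma in the following form.

**Lemma 8.** Consider members of the model indexed by sign vectors $s$, with parameters $\beta_s$, and let the vectors $e_k$ be orthonormal. Suppose that flipping $s_k$ changes $e_k^\top T\beta_s$ by $2\delta_k$ in modulus. Suppose also that it changes the law of $y$ by at most $1/10$ in total variation, on average over $s$. Then $R^2\ge\frac1{20}\sum_k\delta_k^2$.

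*Proof.* For uniform $s$, the event $A_k=\{|e_k^\top(\hat\theta-T\beta_s)|\ge\delta_k\}$ has probability at least $0.45$. The variable $Y=\sum\delta_k^21_{A_k}$ is at most the squared error and at most $\sum\delta_k^2$. Hence $\mathbb P(Y\ge\frac1{20}\sum\delta_k^2)\ge0.4>e^{-t}$. ∎

**The parameters.** We use the greedy selection familiar from reduced basis methods [13]. For $k\le\operatorname{rank}T$, choose $b_k$ with $\|Xb_k\|_q\le1$ to maximise the distance from $Tb_k$ to the span of $Tb_1,\dots,Tb_{k-1}$. The Gram–Schmidt vectors $e_k$ of this sequence satisfy $e_k^\top Tb_k\ge a_k$.

Let $B_j=\{k\le\operatorname{rank}T:2^j\le k<2^{j+1}\}$, with $j\ge0$ ranging over the nonempty blocks. For a small constant $\eta\in(0,1]$, put
$$\beta_s=\eta\sum_j2^{-j\gamma/2}\sum_{k\in B_j}s_kb_k .$$
Then $\delta_k\ge\eta k^{-\gamma/2}a_k$. Lemma 8 will give the second term of $\Psi$ once we construct admissible laws that satisfy the total variation condition.

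For $p=2$, standard Gaussian noise works, since a flip moves $X\beta_s$ by at most $2\eta$. Assume from now on that $p<2$. We hide each block $B_j$ behind jumps of a different size.

**The scales.** For $k\in B_j$ let $u_{ik}=2^{-j\gamma/2}x_i^\top b_k$, and define
$$v_{ij}=\Big(\sum_{k\in B_j}u_{ik}^2\Big)^{1/2},\qquad M_{ij}^q=\sum_{l\le j}(3/2)^{j-l}v_{il}^q .$$
The triangle inequality in $\ell_{q/2}$ gives $\sum_iv_{ij}^q\le(2^j2^{-j\gamma})^{q/2}=2^j$. Consequently,
$$M_{ij}\ge v_{ij},\qquad M_{i,j+1}^q\ge\tfrac32M_{ij}^q,\qquad\sum_iM_{ij}^q\le4\cdot2^j.\tag{10}$$

**The jump laws.** For $M>0$ and $z\in\mathbb R$, put
$$g=\sqrt{1+z^2},\qquad\lambda=M^qg^{2q},\qquad\tau=M^{1-q}g^{1-2q}.$$
Let $f_{M,z}$ be $\lambda$ times the density of $N(\tau z/g,\tau^2)$. Set $p_0=2q/(2q-1)\in(1,p)$. For $p_0\le r\le2$, the exponent of $g$ in $\lambda\tau^r$ is nonpositive. Therefore
$$\int xf_{M,z}=Mz,\qquad\int|x|^rf_{M,z}\le2\lambda\tau^r\le2(M^{1-q})^{r-p}.\tag{11}$$
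With primes denoting derivatives in $z$,
$$\int\frac{(\partial_zf_{M,z})^2}{f_{M,z}}=\lambda\Big[\Big(\frac{\lambda'}\lambda\Big)^2+\Big(\frac{(\tau z/g)'}\tau\Big)^2+2\Big(\frac{\tau'}\tau\Big)^2\Big]\le C\lambda .$$
Integrating $\partial_z\sqrt{f_{M,z}}$ in $L_2$ gives
$$\int\big(\sqrt{f_{M,z}}-\sqrt{f_{M,\tilde z}}\big)^2\le CM^q(z-\tilde z)^2(1+z^2+\tilde z^2)^q.\tag{12}$$

**The observations.** Omit the pairs $(i,j)$ with $M_{ij}=0$. For the others, put
$$z_{ij}(s)=\frac{\eta}{M_{ij}}\sum_{k\in B_j}s_ku_{ik}.$$
Take independent Poisson processes with intensities $f_{M_{ij},z_{ij}(s)}$, and let $\xi_{ij}$ be the sum of the points of process $(i,j)$. Set $y_i=\sum_j\xi_{ij}$. By (11), $\mathbb Ey_i=x_i^\top\beta_s$.

**The noise is admissible.** Fix $i$ and $x>0$. By (10), the numbers $\tau_j=M_{ij}^{1-q}$ decrease at least geometrically in $j$. Split $\varepsilon_i$ into the terms with $\tau_j\le x$ and the remaining terms. Apply Markov's inequality, (8) and (11), with $r=2$ for the first part and $r=p_0$ for the second:
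$$\mathbb P(|\varepsilon_i|>x)\le Cx^{-2}\sum_{\tau_j\le x}\tau_j^{2-p}+Cx^{-p_0}\sum_{\tau_j>x}\tau_j^{p_0-p}\le Cx^{-p}.$$
This holds for every $s$.

**Neighbouring laws are close.** Flipping $s_k$ with $k\in B_j$ changes only the processes with second index $j$. It moves $z_{ij}$ by $2\eta|u_{ik}|/M_{ij}$. Since $M_{ij}\ge v_{ij}$, Khintchine's inequality gives $\mathbb E_s|z_{ij}|^{2q}\le C$. By (12), Hölder's inequality and (10),
$$\mathbb E_sH\le C\eta^2\sum_iM_{ij}^{q-2}u_{ik}^2\le C\eta^2(4\cdot2^j)^\gamma\,2^{-j\gamma}\le C\eta^2 .$$
For small $\eta$, Lemma 8 applies. Together with Section 5.1, this proves $R(\mathcal W_p)\ge c\Psi$.

**The moment class.** Keep only one block $j$, both in $\beta_s$ and in $y_i$. Then (8) and (11) with $r=p$ give $\mathbb E|\varepsilon_i|^p\le4$. Hence
$$R(\mathcal M_p)^2\ge c\sum_{l\in B_j}l^{-\gamma}a_l^2\quad\text{for each }j.$$
Given $k\le\operatorname{rank}T$, take the largest $j$ with $2^{j+1}-1\le k$. Then $|B_j|=2^j\ge k/4$, so the sum is at least $k^{2/q}a_k^2/4$. Together with Section 5.1, this proves $R(\mathcal M_p)\ge c\Phi$. ∎

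## 6. Proof of Proposition 2

In both examples every row is repeated at least $N$ times. Thus $h_q\le1/N$, and (L) holds for large $N$.

**First example.** Repeat each coordinate vector $N$ times, and let $T=\operatorname{diag}(k^{-1/2})$. Hölder's inequality gives $\sum_{l\ge k}b_l^2/l\le Ck^{-2/q}\|b\|_q^2$. Hence $a_k\le C(kN)^{-1/q}$ and $\Phi\le CN^{-1/q}$.

Use the responses (9) with $\beta_s=\eta N^{-1/q}s$. A flip affects only $N$ responses, and under either law these all vanish with probability $e^{-\eta^q}$. For small $\eta$, Lemma 8 gives $R(\mathcal M_p)\ge cN^{-1/q}\sqrt{\log(ed)}$. The claims now follow from (2).

**Second example.** Repeat each vector of $\{\pm1\}^d$ exactly $2N$ times, and let $T=\operatorname{diag}(k^{-1/q})$. Put $n'=N2^d=n/2$. By Khintchine's inequality, $a_k\asymp(kn)^{-1/q}$. So $\Phi\asymp n^{-1/q}$ and $\Psi\asymp\Phi\sqrt{\log(ed)}$.

Average the first $N$ responses at each design point. For large $N$, the von Bahr–Esseen inequality shows that all these averages are within $1$ of their means with probability at least $0.9$. Condition on such averages and subtract them from the other $n'$ responses. The resulting residuals $r_i$ are independent, with $\mathbb E|r_i|^p\le4$.

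The coordinate $\beta_k$ equals a known quantity plus $\frac1{n'}\sum_ix_{ik}\mathbb Er_i$. For $2^j\le k<2^{j+1}$, estimate the latter by $\frac1{n'}\sum_ix_{ik}r_i1\{2^j|r_i|^p\le n'\}$. The total variance, weighted by $T$, is at most
$$\frac1{n'^2}\sum_i\mathbb E\Big[r_i^2\sum_{j:\,2^j|r_i|^p\le n'}2^{j\gamma}\Big]\le Cn^{-2/q}.$$
By Bessel's inequality in each block, the weighted squared bias is at most
$$\frac1{n'}\sum_i\Big(\mathbb E\Big[|r_i|\sum_{j:\,2^j|r_i|^p>n'}2^{-j/q}\Big]\Big)^2\le Cn^{-2/q}.$$
Here we summed geometric series and used $2-p\gamma=1+p/q=p$. Markov's inequality gives $R(\mathcal M_p)\le Cn^{-1/q}$, and Theorem 1 gives the matching lower bound. ∎

## 7. Proof of Theorem 3

Let $U$ have orthonormal columns spanning the range of $X$, with rows $u_i^\top$. Then $\sum u_iu_i^\top=I$ and $h=\max\|u_i\|^2\ge d/n$.

In each part we construct a map $G$ such that, with probability at least $1-\frac34e^{-t}$,
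$$\|G(\varepsilon+\Delta)-U^\top\Delta\|\le C\rho+\tfrac14\|\Delta\|\quad\text{for all }\Delta,\tag{13}$$
where $\rho\ge1$ is specified below.

Start from the least squares fit $\mu$, and iterate $\mu\leftarrow\mu+UG(y-\mu)$. The initial error is at most $\|\varepsilon\|_1$, which is at most $4ne^t$ with probability at least $1-e^{-t}/4$. After $\lceil t+\log(4n)\rceil$ steps, (13) gives $\|\mu-X\beta\|\le C\rho$. Define $\hat\beta$ by $X\hat\beta=\mu$.

In both parts we apply Lemma 5 with $w_i=u_i$ and $\tau_i=\tau=(n/m)^{1/p}$. This threshold appears only in the analysis. The leverage conditions ensure that $m\le n$, and our choices of $m$ give $3e^{-m}\le e^{-t}/2$.

**Part (b).** Take $m=t+2$, $G=G_{U^\top,m}$, and
$$\rho=\sqrt h\,m\tau=\sqrt h\,n(m/n)^{1/q}\ge1 .$$
The average moment bound gives
$$\sum_i\mathbb P(|\varepsilon_i|>\tau)\le m,\qquad\operatorname{tr}\Gamma\le hn\tau^{2-p}=\rho^2/m,\qquad\Big\|\sum_i\mathbb EZ_i\Big\|\le\sqrt h\,n\tau^{1-p}=\rho .$$
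So Lemma 5 applies with $\kappa^2=2\rho^2/m$. Since $\|\sum\Delta_i^2u_iu_i^\top\|\le h\|\Delta\|^2$, inequality (7) bounds the first term of (5) by $C\rho+C\sqrt{mh}\,\|\Delta\|$. The second term is at most $C\rho$, and the third is at most $\sqrt{15mh}\,\|\Delta\|$. For small $c$, this proves (13).

**Part (a).** Take $m=d+t+2$, $\eta=10^{-4}$, and
$$\rho=\sqrt n\,(m/n)^{1/q}=\sqrt n\,\tau^{1-p}=\sqrt m\,\tau^{1-p/2}\ge\sqrt m .$$
Now $mh$ may be large, so trimming $m$ rows could erase a whole direction of the design. We prevent this by restricting the weights to
$$\Omega=\Big\{\omega\in\Omega_m:\sum_i(1-\omega_i)u_iu_i^\top\preceq\eta I\Big\}.$$
Given $r$, minimise
$$f(\alpha,\zeta)=m\Big\|\sum_i\alpha_ir_i^2u_iu_i^\top\Big\|+\eta\sum_i\zeta_ir_i^2$$
over $\alpha,\zeta\ge0$ with $\alpha+\zeta\in\Omega$. Put $\hat\omega=\hat\alpha+\hat\zeta$ and $G(r)=\sum_i\hat\omega_ir_iu_i$.

*Comparison weights.* By (3), $\Gamma\preceq\tau^{2-p}I$ and $\|\sum\mathbb EZ_i\|\le\sqrt n\,\tau^{1-p}=\rho$. So Lemma 5 provides $\omega^*$ with $\kappa^2=2\rho^2/m$.

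Let $B=\{i:|\varepsilon_i|>4/\eta\}$, so that $\mathbb P(i\in B)\le\eta/4$. The matrix Chernoff inequality [14] states that independent $d\times d$ matrices $0\preceq Y_i\preceq hI$ satisfy
$$\mathbb P\Big(\Big\|\sum Y_i\Big\|\ge x\Big)\le d\exp\Big(\frac{(e-1)\|\sum\mathbb EY_i\|-x}h\Big).$$
Thus $\sum_{i\in B}u_iu_i^\top\preceq\eta I$, except with probability at most $de^{-\eta/(2h)}\le e^{-t}/4$.

Reset $\omega_i^*=1$ for $i\notin B$. This increases the norm of the second-moment matrix by at most $(4/\eta)^2$, and it moves $\sum\omega_i^*\varepsilon_iu_i$ by at most $(4/\eta)\sqrt{15m}$. Since $\rho\ge\sqrt m$, we now have
$$\omega^*\in\Omega,\qquad m\Big\|\sum_i\omega_i^*\varepsilon_i^2u_iu_i^\top\Big\|\le C\rho^2,\qquad\Big\|\sum_i\omega_i^*\varepsilon_iu_i\Big\|\le C\rho .$$

*Contraction.* For $r=\varepsilon+\Delta$, set $\alpha_i^*=\omega_i^*1_{|\varepsilon_i|\ge|\Delta_i|}$ and $\zeta^*=\omega^*-\alpha^*$. Then
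$$f(\hat\alpha,\hat\zeta)\le f^*:=f(\alpha^*,\zeta^*)\le C\rho^2+4\eta\|\Delta\|^2 .$$
Let $\chi_i=2-\hat\omega_i-\omega_i^*$. Then $\sum\chi_i\le32m$ and $\sum\chi_iu_iu_i^\top\preceq2\eta I$. By (6),
$$|\hat\omega_i-\omega_i^*|\le\sqrt{\chi_i(\hat\alpha_i+\alpha_i^*)}+\sqrt{\chi_i(\hat\zeta_i+\zeta_i^*)} .$$
Fix a unit vector $v$ and apply Cauchy–Schwarz to the two resulting sums. Group the factor $u_i^\top v$ with $r_i$ in the first sum and with $\chi_i$ in the second. This gives
$$\sum_i|\hat\omega_i-\omega_i^*|\,|r_i|\,|u_i^\top v|\le\sqrt{32m}\sqrt{2f^*/m}+\sqrt{2\eta}\sqrt{2f^*/\eta}=10\sqrt{f^*}.$$
The third term of (5) has norm at most $\sqrt\eta\,\|\Delta\|$. So the norm of (5) is at most $C\rho+21\sqrt\eta\,\|\Delta\|$, which proves (13).

**The lower bound.** Reparametrise so that $X=\sqrt n\,U$ and $T=I$. Then $\|x_i\|^2\le Ad$. Let $k=\lfloor d/2\rfloor+1$, let $F$ attain $a_k$, and let $g\sim N(0,I_d)$. Then
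$$d/2\le\mathbb E\operatorname{dist}(g,F)^2\le a_k^2\,\mathbb E\|Xg\|_q^2\le a_k^2\,q\,n^{2/q}Ad .$$
Hence $\Phi\ge c_{p,A}((d+t)/n)^{1/q}$, and part 1 of Theorem 1 applies. ∎

## 8. Proof of Corollary 4

Let $\alpha=c/(t+\log d)$, with $c$ from Theorem 3. While some row has leverage above $\alpha$ in the current design, delete one such row. (For related leverage reduction, see [15].) Then apply the estimator of Theorem 3(a) to the remaining rows. If the design loses rank, output zero.

In the analysis we may take $\Sigma=I$. For unit vectors $v$, let $f_v(x)=\min\{(x^\top v)^2,K\}$, and put
$$Y=\sup_v\Big|\frac1n\sum_if_v(x_i)-\mathbb Ef_v\Big| .$$
The map $z\mapsto\min(z^2,K)$ is $2\sqrt K$-Lipschitz, so symmetrisation and contraction give $\mathbb EY\le C\sqrt{Kd/n}$. Since $0\le f_v\le K$ and $\mathbb Ef_v^2\le K$, Talagrand's inequality [16, Chapter 12] gives
$$Y\le2\mathbb EY+C\sqrt{Kt/n}+CKt/n\le\tfrac14$$
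with probability at least $1-e^{-t}$. On this event, deleting any set of at most $n/(8K)$ rows leaves a Gram matrix $\succeq(n/8)I$.

By the Cauchy–Binet formula, $\mathbb E\det(X^\top X)=d!\binom nd\le n^d$. So $\det(X^\top X)\le e^tn^d$ with probability at least $1-e^{-t}$. Each deletion multiplies the determinant by at most $1-\alpha$. After $N\le n/(8K)$ deletions we thus have $8^{-d}\le e^{t-\alpha N}$, which gives $N\le(t+3d)/\alpha$.

The sample size condition ensures that $(t+3d)/\alpha+1\le n/(8K)$. The procedure therefore stops with at least $7n/8$ rows, Gram matrix $\succeq(n/8)I$, and maximal leverage at most $\alpha$. The deletions depend only on the covariates. Theorem 3(a), applied conditionally on the covariates, completes the proof. ∎
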